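\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,setspace}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\onehalfspacing

\title{The Limits of Incentives and Fairness for Popular Random Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the use of lotteries to assign $n$ indivisible objects to $n$ agents with strict preferences. A random assignment is popular if no other wins a majority vote against it in expectation. Popular random assignments always exist, but are known to conflict with weak strategy-proofness when $n\geq 7$ and with weak envy-freeness when $n\geq 5$. We determine exactly where these conflicts begin. A popular and weakly strategy-proof mechanism exists if and only if $n\leq 3$. If agents only misreport for gains in the more demanding sense of bilinear dominance, a popular mechanism that they will not manipulate exists if and only if $n\leq 4$. Popularity and weak envy-freeness can always be combined if and only if $n\leq 4$. The impossibility results assume no symmetry of the mechanism. In large markets, every popular mechanism lets some agent raise her chance of the better of two objects from almost zero to almost one.
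\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group must divide a set of indivisible objects among its members, one for each, without using money. The objects might be rooms in a shared house, shifts in a hospital ward, or plots in a community garden. If the group takes its decisions by vote, an assignment can be overturned whenever another one makes more members better off than it makes worse off. Every deterministic assignment might be vulnerable in this way.\footnote{Let three agents rank three objects identically. In any assignment, the holders of the second and third objects can both move up by one position at the expense of the holder of the first.}

Lotteries remove this difficulty. A random assignment is \textbf{popular} if, against any alternative, the expected number of agents who prefer what it gives them is at least the expected number who prefer what the alternative gives them. One always exists \citep{KMN}. To find it, however, the group must ask for its members' preferences, and the members might gain by misreporting them. They might also envy one another's lotteries.

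Since agents only rank objects, we must say when one lottery is better than another. The usual minimal requirements are based on stochastic dominance. A mechanism is \textbf{weakly strategy-proof} if no misreport yields a lottery that stochastically dominates the truthful one, and a random assignment is \textbf{weakly envy-free} if no agent's lottery is stochastically dominated, in her own eyes, by another's. \citet{ABS} asked whether popularity is compatible with these properties. \citet{BHS} showed that it is incompatible with the first when there are at least seven agents, and with the second when there are at least five. To our knowledge, it has remained open whether these bounds are tight, and so whether small groups escape the conflict.

We settle both questions. A popular and weakly strategy-proof mechanism exists with three agents, and fails to exist with four or more (Theorem \ref{thm:sp}). For weak envy-freeness, the known bound turns out to be tight: with at most four agents, some popular random assignment is always weakly envy-free (Theorem \ref{thm:envy}).

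The main obstacle is that a problem can have many popular random assignments, and a mechanism might choose among them so as to deter misreports. We handle this multiplicity with prices. The prices that support one popular random assignment restrict all the others (Proposition \ref{prop:prices}). With four agents, this allows us to link three preference profiles so that any choice that deters one agent's misreport makes another's profitable.

We then consider more cautious agents. If an agent misreports only when the new lottery is better in the likelihood ratio order, also called \textbf{bilinear dominance}, the threshold moves by exactly one: a suitable popular mechanism exists with four agents and not with five (Theorem \ref{thm:sp}). The manipulations behind this impossibility merely move probability between two objects, and in large markets they move almost all of it (Corollary \ref{cor:large}).

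\subsection{Related literature}

Our results belong to the literatures on popular matchings, on random assignment, and on incentives in probabilistic voting.

Popularity goes back to \citet{Gar}. For the assignment of objects, \citet{AIKM} characterize popular matchings through each agent's first choice and her best object that is nobody's first choice. We use the sufficiency of their condition in our constructions. \citet{KMN} introduce popular random assignments, prove that they exist, and compute them by linear programming duality. Proposition \ref{prop:prices} is the complementary slackness condition for that duality.

Weak strategy-proofness and weak envy-freeness are due to \citet{BM}, whose probabilistic serial mechanism satisfies both but is not popular. \citet{ABS} show that popularity is incompatible with the strong versions of these properties from three agents on. The closest paper to ours is \citet{BHS}, described above. Their counterexample for weak envy-freeness has three agents with identical preferences and two others who share the remaining objects. The profiles in Proposition \ref{prop:block} have the same shape, and we use them to study manipulation as well. More recently, \citet{BBR} show that if popularity is weakened to efficiency with respect to pairwise comparisons of lotteries, it can be combined with the corresponding notion of envy-freeness.

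Finally, popular random assignments are the maximal lotteries of \citet{Fish} for the election whose candidates are the deterministic assignments. \citet{ABBB} study incentives in voting under stochastic, bilinear and sure-thing dominance, and show that strict maximal lotteries resist sure-thing manipulations. Item (iii) of Theorem \ref{thm:sp} adapts their idea to agents who compare lotteries over their own objects. We include it to show where the negative results stop.

\section{Model}

There is a set $N$ of $n$ agents and a set $O$ of $n$ objects. Agent $i$ has a strict preference $P_i$ over $O$, and $P=(P_i)_{i\in N}$ is a \textbf{profile}. We write preferences as words, so that $abdc$ ranks $a$ first and $c$ last. Proofs not given in the text are in the Appendix.

A \textbf{lottery} $x$ is a probability distribution over $O$, with support $\supp x$. A bracketed word denotes the lottery that draws one of its letters uniformly. For instance, $[abbd]$ gives probability $1/2$ to $b$ and $1/4$ to each of $a$ and $d$. We identify an object with the lottery that gives it for sure. A \textbf{random assignment} $p=(p_i)_{i\in N}$ consists of one lottery for each agent, with $\sum_i p_{io}=1$ for every object $o$. By the Birkhoff--von Neumann theorem, these are exactly the convex combinations of deterministic assignments. A \textbf{mechanism} $\psi$ selects a random assignment $\psi(P)$ for every profile.

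For lotteries $x,y$ and random assignments $p,q$, let
\[
v_{P_i}(y,x)=\sum_{(a,b):\,a\mathrel{P_i}b}(y_ax_b-y_bx_a),
\qquad
\Delta_P(q,p)=\sum_{i\in N}v_{P_i}(q_i,p_i).
\]
Thus $\Delta_P(q,p)$ is the expected majority margin of a draw from $q$ over an independent draw from $p$. It is bilinear, and $\Delta_P(q,p)=-\Delta_P(p,q)$. We write $v_i$ and $\Delta$ when the profile is clear.

\begin{defn}
A random assignment $p$ is \textbf{popular} at $P$ if $\Delta_P(q,p)\leq 0$ for every random assignment $q$. A mechanism is \emph{popular} if it selects a popular random assignment at every profile.
\end{defn}

At each profile, the popular random assignments form a nonempty polytope \citep{KMN}. We use three ways of comparing lotteries.

\begin{defn}
Let $x\neq y$ be lotteries. Under the preference $P_i$:
\begin{itemize}
\item $y$ \textbf{SD-dominates} $x$ (stochastic dominance) if, for every $k$, $y$ gives the $k$ best objects at least as much total probability as $x$ does.
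\item $y$ \textbf{BD-dominates} $x$ (bilinear dominance) if $y_ax_b\geq y_bx_a$ whenever $a\mathrel{P_i}b$.
\item $y$ \textbf{ST-dominates} $x$ (sure-thing dominance) if $x$ and $y$ agree on $\supp x\cap\supp y$, each object in $\supp y\setminus\supp x$ is better than all of $\supp x$, and each object in $\supp x\setminus\supp y$ is worse than all of $\supp y$.
\end{itemize}
\end{defn}

BD-dominance says that the ratio $y_o/x_o\in[0,\infty]$ weakly falls as we move down the preference through $\supp x\cup\supp y$. The difference $y_o-x_o$ then changes sign only once, from positive to negative. ST-dominance is the case in which the ratio only takes the values $\infty$, $1$ and $0$. This gives the following.

\begin{fact}\label{fact:chain}
ST-dominance implies BD-dominance, and BD-dominance implies SD-dominance.
\end{fact}

Let $X$ be one of SD, BD and ST. A mechanism $\psi$ is \textbf{weakly $X$-strategy-proof} if $\psi_i(P_i',P_{-i})$ does not $X$-dominate $\psi_i(P)$ under $P_i$, for any profile $P$, agent $i$ and report $P_i'$. A random assignment $p$ is \textbf{weakly $X$-envy-free} if $p_j$ does not $X$-dominate $p_i$ under $P_i$, for any agents $i$ and $j$. The SD versions are the standard notions. By Fact \ref{fact:chain}, the BD versions are weaker, and the ST versions weaker still.

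\section{Prices and Popularity}

Suppose that agent $i$ holds the lottery $x$. Her \textbf{score} for object $o$ is $v_i(o,x)$: the probability that $x$ gives her something worse than $o$, minus the probability that it gives her something better. If $a\mathrel{P_i}b$, then
\begin{equation}\label{eq:gap}
v_i(a,x)-v_i(b,x)=x_a+x_b+2\sum_{c:\,a\mathrel{P_i}c\mathrel{P_i}b}x_c .
\end{equation}
Given a random assignment $p$ and \textbf{prices} $\pi\in\mathbb{R}^O$, her \textbf{surplus} from $o$ is $v_i(o,p_i)-\pi_o$. Her \textbf{demand} $D_i(p,\pi)$ is the set of objects with the highest surplus. We say that $\pi$ \textbf{supports} $p$ if $\supp p_i\subseteq D_i(p,\pi)$ for every $i$.

\begin{prop}\label{prop:prices}
\leavevmode
\begin{itemize}
\item[(i)] A random assignment is popular if and only if some prices support it.
\item[(ii)] If $\pi$ supports $p$, and $q$ is popular at the same profile, then $\supp q_i\subseteq D_i(p,\pi)$ for every $i$.
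\end{itemize}
\end{prop}

Item (ii) works in two directions. A popular random assignment that we know limits the objects that an unknown one can give to each agent. Moreover, each object that the known one gives her must be in her demand at the unknown one, which yields equations through \eqref{eq:gap}.

The next result lets us pass between markets of different sizes.

\begin{prop}\label{prop:add}
Add to a profile a new agent and a new object, which she ranks first and everyone else ranks last. Every popular random assignment of the larger problem gives her that object for sure, and its restriction to the original problem is popular.
\end{prop}

Hence, if popularity is compatible with one of our incentive or envy properties for $n+1$ agents, it is also compatible with it for $n$ agents: add the new agent and object, solve the larger problem, and remove them again.

The following example shows how an agent can gain by moving up an object that she will never receive.

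\begin{example}
Three agents have the preference $abcst$, and agents $i$ and $j$ have the preference $stabc$. Give $[abc]$ to each of the first three and $[st]$ to each of $i$ and $j$. This is popular, since it is supported by the prices $(4/3,2/3,0,1,0)$ for $(a,b,c,s,t)$.

Now let $i$ report $sctab$, and consider an exchange in which she gives a small probability $\varepsilon$ of $t$ to one of the first three agents, in return for the same amount of $c$. By \eqref{eq:gap}, her expected vote for the exchange is $\varepsilon/2$, while her partner's vote against it is only $\varepsilon/3$. As long as the first three agents hold $[abc]$, this challenge succeeds unless $i$'s probability of $t$ is at most $1/3$.
\end{example}

No choice among popular random assignments avoids this effect, and it grows with the market. Let $m\geq 3$ be odd, $r=(m-1)/2$, $N=\{1,\dots,m,i,j\}$ and $O=\{o_1,\dots,o_m,s,t\}$. Let
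\[
P^0=s\,t\cdots,\qquad P^+=s\,o_m\,t\cdots,\qquad P^-=o_r\,s\,t\cdots,
\]
where the remaining objects follow in the order of their indices.

\begin{prop}\label{prop:block}
Suppose that agents $1,\dots,m$ report $o_1\cdots o_m\,s\,t$, that $j$ reports $P^0$, and that $i$ reports $P^0$, $P^+$ or $P^-$. In every popular random assignment $q$, agents $i$ and $j$ receive only $s$ and $t$. If $i$ reports $P^+$, then $q_{is}\geq 1-1/m$. If she reports $P^-$, then $q_{is}\leq 2/m$.
\end{prop}

Applying Propositions \ref{prop:add} and \ref{prop:block} to an agent whose true preference is $P^-$ and who reports $P^+$, we obtain the following.

\begin{cor}\label{cor:large}
Let $n\geq 7$, and let $m$ be the largest odd integer with $m\leq n-2$. Under every popular mechanism, there is a profile at which an agent's lottery involves at most two objects, and a misreport, without introducing any other object, raises her probability of the better one from at most $2/m$ to at least $1-1/m$.
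\end{cor}

\section{Implementation}

We now determine when a popular mechanism can give agents weak incentives to report truthfully. Let the \textbf{central mechanism} be the one that selects, at each profile, the average of the vertices of the polytope of popular random assignments.

\begin{thm}\label{thm:sp}
\leavevmode
\begin{itemize}
\item[(i)] There is a popular and weakly SD-strategy-proof mechanism if and only if $n\leq 3$.
\item[(ii)] There is a popular and weakly BD-strategy-proof mechanism if and only if $n\leq 4$.
\item[(iii)] For every $n$, the central mechanism is popular and weakly ST-strategy-proof.
\end{itemize}
\end{thm}

Notice that the impossibilities in items (i) and (ii) allow the mechanism to treat identical agents differently, and to depend on the names of the objects. The mechanisms that we construct do neither.

The thresholds in the two items come from different manipulations. With five agents, Proposition \ref{prop:block} offers each of two agents a chance of at least $2/3$ of the same object, and they cannot both be given that much when truthful. With four agents, one of the misreports that we use leaves the probability of the agent's first choice unchanged and improves the rest of her lottery. That is a gain in the sense of SD but not of BD, and item (ii) shows that such gains are needed for the impossibility.

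For envy, in contrast, the two notions lead to the same threshold.

\begin{thm}\label{thm:envy}
The following statements are equivalent.
\begin{itemize}
\item[(i)] Every profile has a popular and weakly SD-envy-free random assignment.
\item[(ii)] Every profile has a popular and weakly BD-envy-free random assignment.
\item[(iii)] $n\leq 4$.
\end{itemize}
\end{thm}

The implication from (i) to (iii) is due to \citet{BHS}. Its converse is proved with the mechanism constructed for Theorem \ref{thm:sp}(ii). With at most four agents, therefore, a single mechanism is popular, weakly BD-strategy-proof and weakly SD-envy-free.

\begin{rem}
The proof of Theorem \ref{thm:sp}(iii) shows that a BD-profitable misreport under the central mechanism leaves the support of every agent's lottery unchanged. In particular, nobody can exchange an object that she receives for sure for a better object for sure. By Corollary \ref{cor:large}, in large markets every popular mechanism permits manipulations that come arbitrarily close to this.
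\end{rem}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:prices}]
Fix $p$ and $\pi$, and let $u_i$ be agent $i$'s highest surplus. Since all rows and columns of a random assignment $q$ sum to one,
\begin{equation}\label{eq:dual}
\Delta(q,p)=\sum_{i,o}q_{io}\bigl(v_i(o,p_i)-\pi_o\bigr)+\sum_o\pi_o\leq\sum_iu_i+\sum_o\pi_o ,
\end{equation}
with equality if and only if $\supp q_i\subseteq D_i(p,\pi)$ for all $i$.

If $\pi$ supports $p$, the right-hand side equals $\Delta(p,p)=0$, so $p$ is popular. Conversely, if $p$ is popular, the maximum of $\Delta(\cdot,p)$ over random assignments is $0$. By linear programming duality, some $\pi$ makes the right-hand side of \eqref{eq:dual} equal to this maximum. Equality then holds for $q=p$, so $\pi$ supports $p$. This proves (i).

For (ii), the popularity of both $p$ and $q$ gives $\Delta(q,p)=0$, so equality holds in \eqref{eq:dual}.
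\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:add}]
Suppose that the new agent receives an old object $o$ with positive probability. Then some old agent receives the new object with positive probability. Let them exchange a small amount of these objects. Each gives up an object in her support for a better one, so by \eqref{eq:gap} both expected votes are strictly positive. This contradicts popularity. Finally, a successful challenge to the restriction would extend to the larger problem, with the same margin, by leaving the new object with the new agent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $p$ give each of the agents $1,\dots,m$ the uniform lottery over $o_1,\dots,o_m$. If $i$ reports $P^0$ or $P^+$, let $p_i=s$ and $p_j=t$. If she reports $P^-$, let $p_i=t$ and $p_j=s$. Set
\[
\pi_s=1,\qquad \pi_t=0,\qquad \pi_{o_\ell}=\frac{1}{2m}+\frac{2(m-\ell)}{m}.
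\]
An agent $h\in\{1,\dots,m\}$ has score $(m-2\ell+1)/m$ for $o_\ell$, and hence surplus $-1+1/(2m)$. Her surpluses from $s$ and $t$ are $-2$ and $-1$. The holder of $s$ ranks it first, so she has surplus $-1$ from $s$ and $t$, and less from every $o_\ell$. The holder of $t$ has surplus $0$ from $s$ and $t$. She has negative surplus from every $o_\ell$, because the only one that she might prefer to $t$ is $o_r$, whose price exceeds $1$. So $\pi$ supports $p$. By Proposition \ref{prop:prices}, in any popular $q$ the agents $1,\dots,m$ receive only $o_1,\dots,o_m$, and $i$ and $j$ receive only $s$ and $t$.

Let $\rho$ support $q$. Since $p$ is popular, Proposition \ref{prop:prices}(ii) shows that $D_h(q,\rho)$ contains $o_1,\dots,o_m$ for each $h\in\{1,\dots,m\}$. By \eqref{eq:gap},
\[
q_{ho_\ell}+q_{ho_{\ell+1}}=\rho_{o_\ell}-\rho_{o_{\ell+1}}\qquad\text{for all }\ell<m.
\]
Summing over $h$ shows that both sides equal $2/m$. Since $m$ is odd, the objects $o_1,\dots,o_{m-1}$ split into consecutive pairs, so $q_{ho_m}=1/m$. As $o_m\in D_h(q,\rho)$,
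\begin{equation}\label{eq:cheap}
\rho_{o_m}-\rho_t\leq v_h(o_m,q_h)-v_h(t,q_h)=\frac1m .
\end{equation}

Suppose that $i$ reports $P^+$ and $q_{it}>0$. Then $t\in D_i(q,\rho)$, and therefore
\[
q_{it}=v_i(o_m,q_i)-v_i(t,q_i)\leq\rho_{o_m}-\rho_t\leq\frac1m .
\]

Suppose that $i$ reports $P^-$ and $q_{is}>0$. Then $q_{jt}>0$ as well, so $t\in D_j(q,\rho)$ and $\rho_s-\rho_t\geq q_{js}+q_{jt}=1$. Since $s\in D_i(q,\rho)$, inequality \eqref{eq:cheap} gives
\[
q_{is}=v_i(o_r,q_i)-v_i(s,q_i)\leq\rho_{o_r}-\rho_s\leq\frac{2(m-r)}{m}+\frac1m-1=\frac2m . \qedhere
\]
\end{proof}

\medskip
\noindent\emph{Two families of popular random assignments}
\smallskip

Our constructions rely on the following observations.

\textbf{Family A.} Let $f_i$ be agent $i$'s first choice, and let $s_i$ be her best object that is nobody's first choice, if there is one. \emph{A random assignment in which each agent $i$ receives only $f_i$ and $s_i$ is popular.}

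This is clear if all first choices differ. Otherwise, price the first choices at $1$ and the other objects at $0$. If $i$ receives $f_i$ with probability $z$, her surplus from both $f_i$ and $s_i$ is $-z$. An object that she ranks between them has price $1$ and surplus $-2z$. An object below $s_i$ has surplus at most $-1$. So these prices support the random assignment.

\textbf{Family B.} Let $O=\{a,b,c,d\}$. \emph{Suppose that two agents rank $a$ first and prefer $c$ to $d$, and that the other two prefer $b$ to both $c$ and $d$. It is popular to give $[ac]$ to the former and $[bd]$ to the latter.}

Here and below, prices and surpluses are listed in the order $(a,b,c,d)$. Take the prices $(3/2,1,1/2,0)$. A holder of $[ac]$ has surplus $-1$ from $a$, $c$ and $d$. Her score for $b$ is at most $0$, so its surplus is at most $-1$. A holder of $[bd]$ has surplus $-1/2$ from $b$ and $d$. Her scores for $a$ and $c$ are at most $1$ and $0$, so their surpluses are at most $-1/2$.

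\begin{proof}[Proof of Theorem \ref{thm:sp}]
We take the items in turn. By Proposition \ref{prop:add}, it is enough to consider $n=3$ and $n=4$ in item (i), and $n=4$ and $n=5$ in item (ii).

\medskip
\noindent\textbf{Item (i), four agents.} Suppose that $\psi$ is popular and weakly SD-strategy-proof. We use the following profiles.
\[
\begin{array}{c|cccc}
 & 1 & 2 & 3 & 4\\ \hline
P & abdc & abdc & acdb & acdb\\
P' & abdc & abdc & acdb & cadb\\
P'' & abdc & abdc & cbda & cadb
\end{array}
\]
Let $q$, $q'$ and $q''$ be the respective outcomes of $\psi$.

\textbf{Step 1.} At $P$, let $p$ give $[abbd]$ to agents 1 and 2, and $[accd]$ to agents 3 and 4. At the prices $(3/2,3/4,3/4,0)$, each agent has surplus $-3/4$ from the three objects in her support, and $-7/4$ from the fourth. So $p$ is popular and, by Proposition \ref{prop:prices}(ii), $\supp q_i\subseteq\supp p_i$ for every $i$.

Let $\rho$ support $q$. By the same result, agents 3 and 4 both have $a$, $c$ and $d$ in their demand at $(q,\rho)$. For $i\in\{3,4\}$, equation \eqref{eq:gap} gives
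\[
1-q_{id}=q_{ia}+q_{ic}=\rho_a-\rho_c,\qquad 1-q_{ia}=q_{ic}+q_{id}=\rho_c-\rho_d .
\]
Hence $q_3=q_4$. Nobody else receives $c$, so $q_{3c}=q_{4c}=1/2$. In the same way, $q_1=q_2$ and $q_{1b}=q_{2b}=1/2$.

One of the two pairs receives $a$ with positive probability. The profile $P$ is unchanged if we exchange the names of the pairs and the names of $b$ and $c$, and renaming preserves our assumptions on $\psi$. We may therefore assume that, for some $\varepsilon>0$,
\[
q_{4c}=\tfrac12,\qquad q_{4a}=\varepsilon,\qquad q_{4d}=\tfrac12-\varepsilon .
\]

\textbf{Step 2.} At $P'$, consider $p'=([ab],[ab],d,c)$, and at $P''$, consider $p''=([ab],[ab],c,d)$. In both cases take the prices $(5/4,1/4,1,0)$. The holder of $c$ ranks it first, and the holder of $d$ ranks it above $b$ only. So in both cases the surpluses are as follows.
\[
\begin{array}{l|cccc}
 & a & b & c & d\\ \hline
\text{agents 1 and 2} & -3/4 & -3/4 & -2 & -1\\
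\text{holder of } c & -9/4 & -5/4 & -1 & -1\\
\text{holder of } d & -1/4 & -5/4 & 0 & 0
\end{array}
\]
Thus $p'$ and $p''$ are popular. By Proposition \ref{prop:prices}(ii), in both $q'$ and $q''$ agents 1 and 2 receive only $a$ and $b$, while agents 3 and 4 receive only $c$ and $d$.

\textbf{Step 3.} If $q'_{4c}\leq 1/2$, then $q_4$ SD-dominates $q'_4$ under $cadb$, and agent 4 gains at $P'$ by reporting $acdb$. Therefore $q'_{4c}>1/2$, and so $q'_{3c}<1/2$.

\textbf{Step 4.} Let $\rho''$ support $q''$ at $P''$. Some agent $h\in\{1,2\}$ has $q''_{hb}\leq 1/2$. Since $p''$ is popular and $p''_{hb}>0$, we have $b\in D_h(q'',\rho'')$. By \eqref{eq:gap},
\[
\rho''_b-\rho''_d\leq q''_{hb}\leq\tfrac12 .
\]
If $q''_{3d}>0$, then $d\in D_3(q'',\rho'')$. Agent 3 ranks $b$ just above $d$ at $P''$, so \eqref{eq:gap} gives $q''_{3d}\leq\rho''_b-\rho''_d\leq 1/2$. In either case, $q''_{3c}\geq 1/2>q'_{3c}$. Agent 3, who prefers $c$ to $d$, thus gains at $P'$ by reporting $cbda$. This is a contradiction.

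\medskip
\noindent\textbf{Item (i), three agents.} Up to renaming agents and objects, define a mechanism as follows.
\begin{itemize}
\item If the first choices all differ, each agent receives hers.
\item If the first choices are $(a,a,b)$, select $([ac],[ac],b)$.
\item At $(abc,abc,acb)$, select $([ab],[ab],c)$.
\item At $(abc,abc,abc)$, give $[abc]$ to everyone.
\end{itemize}
The first three outcomes belong to Family A, and the last is supported by the prices $(4/3,2/3,0)$. To check incentives, fix the reports of two agents and consider the third.

If the others have different first choices $a$ and $b$, she receives $[ac]$, $[bc]$ or $c$ according to whether she ranks $a$, $b$ or $c$ first. A misreport either changes nothing or lowers the probability of her true first choice.

If the others both rank $a$ first, she receives $b$ or $c$ for sure by ranking it first. So we need only consider the true preferences $abc$ and $acb$. If the others both report $abc$, the lotteries available to her are $[abc]$, $b$ and $c$. With $abc$ she receives the only one that contains $a$. With $acb$ she receives $c$, and the other two contain her last choice. The case in which both report $acb$ is symmetric. If the others report $abc$ and $acb$, the available lotteries are $[ab]$, $[ac]$, $b$ and $c$. She then receives the only one that contains her first choice but not her last. In no case is the truthful lottery SD-dominated by an available one.

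\medskip
\noindent\textbf{Item (ii), five agents.} Take any popular mechanism and the profile of Proposition \ref{prop:block} with $m=3$ in which both $i$ and $j$ have the preference $P^0$. They receive only $s$ and $t$. One of them, whom we may call $i$, receives $s$ with probability at most $1/2$. By reporting $P^+$ she still receives only $s$ and $t$, but receives $s$ with probability at least $2/3$. The new lottery BD-dominates the old one.

\medskip
\noindent\textbf{Item (ii), four agents.} We write $a\ast$ for any preference that begins with $a$, and $ab\ast$ for any that begins with $ab$. We write $a^c$ for any preference that ranks $a$ first and $c$ above $d$, and $a^d$ for any that ranks $a$ first and $d$ above $c$. The symbols $b^c$ and $b^d$ are defined likewise. Repeated symbols need not stand for the same preference. Table \ref{tab:four} defines a mechanism $\psi^*$, up to renaming agents and objects.

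\begin{table}[ht]
\[
\begin{array}{r|llll|llll}
 & \multicolumn{4}{c|}{\text{Preferences}} & \multicolumn{4}{c}{\text{Lotteries}}\\ \hline
1 & a\ast & b\ast & c\ast & d\ast & a & b & c & d\\
2 & a\ast & a\ast & b\ast & c\ast & [ad] & [ad] & b & c\\ \hline
3 & a^c & a^c & b^c & b^c & [aacd] & [aacd] & [bbcd] & [bbcd]\\
4 & a^c & a^c & b^d & b\ast & [ac] & [ac] & [bd] & [bd]\\
5 & a^c & a^d & b^c & b^d & [ac] & [ad] & [bc] & [bd]\\ \hline
6 & a^c & a^c & ac\ast & b\ast & [acd] & [acd] & [acd] & b\\
7 & abcd & abcd & abcd & b\ast & [aabccd] & [aabccd] & [aabccd] & [bd]\\
8 & a^c & a^c & abdc & b\ast & [ac] & [ac] & [bd] & [bd]\\
9 & a^c & a^c & ad\ast & b\ast & [ac] & [ac] & d & b\\ \hline
10 & ab\ast & ab\ast & ac\ast & ad\ast & [ab] & [ab] & c & d\\
11 & ab\ast & ab\ast & ac\ast & ac\ast & [abbd] & [abbd] & [accd] & [accd]\\
12 & ab\ast & ab\ast & ab\ast & ac\ast & [abd] & [abd] & [abd] & c\\
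13 & abcd & abcd & abcd & abcd & [abcd] & [abcd] & [abcd] & [abcd]\\
14 & abcd & abcd & abcd & abdc & [aabccd] & [aabccd] & [aabccd] & [bd]\\
15 & abcd & abcd & abdc & abdc & [abcc] & [abcc] & [abdd] & [abdd]
\end{array}
\]
\caption{The mechanism $\psi^*$ for four agents.}\label{tab:four}
\end{table}

Every profile belongs to exactly one row. Rows 1 and 2 cover four and three distinct first choices. Rows 3--5 cover two pairs that each share a first choice, sorted by how they compare the other two objects. Rows 6--9 cover exactly three agents who share a first choice: they agree on the two objects that nobody ranks first in rows 6 and 7, and disagree in rows 8 and 9. Rows 10--15 cover a common first choice, sorted by second choices and, when these coincide, by third choices. Different renamings that fit the same row give the same outcome.

\emph{Popularity.} The outcomes in rows 1, 2, 5, 9 and 10 belong to Family A, and those in rows 4 and 8 to Family B. In rows 3, 11 and 15, the outcome is the average of a member of Family B and a member of the family obtained from it by exchanging two object names: $a$ and $b$ in row 3, $b$ and $c$ in row 11, and $c$ and $d$ in row 15. In rows 7, 13 and 14, it is the average of all members of Family B at that profile. All of these are popular by convexity.

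In row 6, take the prices $(4/3,1,2/3,0)$. The first three agents have surplus $-2/3$ from $a$, $c$ and $d$, and a score of at most $1/3$ for $b$. The fourth has surplus $-1$ from $b$ and at most $-1$ from the other objects. In row 12, take the prices $(4/3,2/3,1/3,0)$. The first three agents have surplus $-2/3$ from $a$, $b$ and $d$, and a score of at most $-1/3$ for $c$. The fourth has surplus $-1/3$ from $a$ and $c$, and at most $-1$ from the other objects. In both rows the prices support the outcome. So $\psi^*$ is popular.

\emph{Incentives.} Suppose that $y$ BD-dominates $x$ under a preference with first choice $f$. Then:
\begin{itemize}
\item[(a)] If $x_f>0$, then $\supp y\subseteq\supp x$ and $y_f>x_f$.
\item[(b)] The lottery $y$ gives no probability to an object ranked below all of $\supp x$.
\end{itemize}
For (a), the definition gives $y_o\leq(y_f/x_f)x_o$ for every $o$, so that $y_f\leq x_f$ would force $y=x$. For (b), if $o$ is such an object and $o'\in\supp x$, then $y_ox_{o'}\leq y_{o'}x_o=0$.

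Fix the reports of three agents, and call the set of lotteries that the remaining agent can obtain her \emph{menu}. By (a), she cannot gain if her truthful lottery gives her first choice a positive probability that is the largest in the menu. In that case we call her preference \emph{safe}.

\textbf{Case 1.} The others have distinct first choices $a,b,c$. By rows 1 and 2, she receives $[ad]$, $[bd]$, $[cd]$ or $d$, according to her first choice. Every preference is safe.

\textbf{Case 2.} The others report $a^c,a^d,b\ast$. By ranking $c$ or $d$ first she receives it (row 2). By ranking $a$ first she receives $[ac]$ or $[ad]$ (rows 8 and 9), and by ranking $b$ first she receives $[bc]$ or $[bd]$ (rows 4 and 5). Every preference is safe.

\textbf{Case 3.} The others report $a^c,a^c,b\ast$. Rows 2--4 and 6--9 give
\[
\begin{array}{l|cccccc}
\text{report} & a^c & abdc & ad\ast & b\ast & c\ast & d\ast\\ \hline
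\text{lottery} & [acd]\text{ or }[aabccd] & [bd] & d & [bbcd]\text{ or }[bd] & c & d
\end{array}
\]
Only $abdc$ and $ad\ast$ are not safe. By (b), an agent with $abdc$ could gain only from a lottery within $\{a,b,d\}$. The only one in the menu besides her own is $d$, which is worse. An agent with $ad\ast$ could gain only from a lottery within $\{a,d\}$, and the menu has none besides her own.

\textbf{Case 4.} The others report $ab\ast,ac\ast,ad\ast$. By ranking $a$ first and $o$ second she receives $[ao]$ (row 10). By ranking any other object first she receives it (row 9). Every preference is safe.

\textbf{Case 5.} The others report $ab\ast,ab\ast,ac\ast$. Rows 6 and 8--12 give
\[
\begin{array}{l|cccccc}
\text{report} & ab\ast & ac\ast & ad\ast & b\ast & c\ast & d\ast\\ \hline
\text{lottery} & [abd] & [accd] & d & b\text{ or }[bd] & c\text{ or }[cd] & d
\end{array}
\]
where each choice between two lotteries depends only on the others' reports. Only $ac\ast$ and $ad\ast$ are not safe. For $ac\ast$, the only lottery with a larger probability of $a$ is $[abd]$. Its support is not contained in $\{a,c,d\}$, so (a) excludes a gain. For $ad\ast$, the argument of Case 3 applies.

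\textbf{Case 6.} The others all report $ab\ast$. We may assume that at least two of them report $abcd$. Rows 6--8 and 12--15 give the following, according to the report of the third.
\[
\begin{array}{l|ccccc}
\text{report} & abcd & abdc & b\ast & ac\ast\text{ or }c\ast & ad\ast\text{ or }d\ast\\ \hline
\text{third reports } abcd & [abcd] & [bd] & [bd] & c & d\\
\text{third reports } abdc & [aabccd] & [abdd] & [bd] & c & d
\end{array}
\]
Only $abdc$, $ac\ast$ and $ad\ast$ are not safe. For the last two, (b) excludes a gain, since the only lottery in the menu within $\{a,c\}$ is $c$, and the only one within $\{a,d\}$ is $d$. For $abdc$ in the first line, the argument of Case 3 applies. In the second line, the only lottery with a larger probability of $a$ contains $c$, so (a) excludes a gain.

Up to renaming, these cases cover all reports of the other three agents. Hence $\psi^*$ is weakly BD-strategy-proof.

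\medskip
\noindent\textbf{Item (iii).} The central mechanism is popular by convexity. We first show that its outcome $p$ at any profile has the following property:
\begin{equation}\label{eq:strict}
\text{if }\Delta(q,p)=0,\text{ then }\supp q_h\subseteq\supp p_h\text{ for every agent }h.
\end{equation}
We use a theorem of \citet{Tucker}: for every real skew-symmetric matrix $A$, there is a vector $\lambda\geq 0$ such that $A\lambda\leq 0$ and every coordinate of $\lambda-A\lambda$ is strictly positive. Apply it to $A_{\mu\nu}=\Delta(\mu,\nu)$, indexed by the deterministic assignments. Scale $\lambda$ to sum to one and let $p^*=\sum_\nu\lambda_\nu\nu$. Then $p^*$ is popular, and $\Delta(\mu,p^*)=0$ implies $\lambda_\mu>0$. If $\Delta(q,p^*)=0$, every deterministic assignment in a decomposition of $q$ has margin zero against $p^*$, and so has positive weight in $\lambda$. Thus $p^*$ satisfies \eqref{eq:strict}.

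The outcome $p$ lies in the relative interior of the polytope of popular random assignments. So $p=\varepsilon p^*+(1-\varepsilon)\hat p$ for some $\varepsilon\in(0,1)$ and some popular $\hat p$. Then $\Delta(q,p)=0$ implies $\Delta(q,p^*)=0$, and \eqref{eq:strict} holds for $p$ too.

Now let $p$ and $p'$ be the outcomes at $P$ and $P'=(P'_i,P_{-i})$, and suppose that $p'_i$ BD-dominates $p_i$ under $P_i$. Every term in the sum defining $v_{P_i}(p'_i,p_i)$ is then nonnegative, and $v_{P'_i}(p'_i,p_i)$ is obtained by changing the signs of some of these terms. Therefore
\[
0\geq\Delta_P(p',p)\geq\Delta_{P'}(p',p)=-\Delta_{P'}(p,p')\geq 0 .
\]
Applying \eqref{eq:strict} at both profiles shows that $\supp p'_h=\supp p_h$ for every $h$. Two distinct lotteries with the same support do not agree on that support, so $p'_i$ does not ST-dominate $p_i$. Together with Fact \ref{fact:chain}, this completes the proof.
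\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:envy}]
By Fact \ref{fact:chain}, (i) implies (ii).

To see that (ii) implies (iii), take $m=3$ in Proposition \ref{prop:block}, and let $i$ have the preference $P^+$. In every popular random assignment, $i$ and $j$ receive only $s$ and $t$, and $i$ receives $s$ with probability at least $2/3$. So $i$'s lottery BD-dominates $j$'s under $j$'s preference. Hence (ii) fails for $n=5$ and, by Proposition \ref{prop:add}, for all larger $n$.

To see that (iii) implies (i), it suffices by Proposition \ref{prop:add} to check the outcomes in Table \ref{tab:four}. Consider an agent with lottery $x$, and a different lottery $y$ in the same row. In every row but row 11, either $y$ gives her first choice less probability than $x$ does, or $y$ contains an object that she ranks below all of $\supp x$. In row 11, $x$ gives her two best objects a total probability of $3/4$, and $y$ gives them $1/4$. In no case does $y$ SD-dominate $x$.
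\end{proof}

\end{document}
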